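\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\At}{\mathit{At}}
\newcommand{\build}{\mathit{build}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\MI}{\mathrm{MI}}

\title{Counting and computing minimal models, stable models\\
and answer sets by random orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a 3-CNF theory with $n$ atoms has at most $1.5932^n$ minimal
models. The same bound holds for stable models of normal 3-programs and for
answer sets of disjunctive 3-programs. Lonc and Truszczy\'nski proved the bound
$1.6701..^n$, monotone local search gives $1.6666..^n$, and the best known
examples have $1.5848..^n$ models. Our proof yields randomized algorithms that
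compute all stable models of a normal 3-program in time $O^*(1.5932^n)$, and all
minimal models of a 3-CNF theory or all answer sets of a disjunctive 3-program
in time $O^*(1.901^n)$. For clauses with $t$ literals, we show that the base of
the exponential is $2-\Theta(1/t)$ under each of the three semantics. The lower
bound comes from a new construction of hypergraphs with many minimal
transversals.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is about the number of \emph{minimal models} of a CNF theory, of
\emph{stable models} of a normal logic program \cite{GL88}, and of \emph{answer
sets} of a disjunctive logic program \cite{GL91}, and about the time needed to
list them. We consider \emph{$t$-CNF theories} and \emph{$t$-programs}, in which
each clause or rule has at most $t$ literals, head atoms included.

A model is identified with its set of true atoms. Throughout, $n$ is the number
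of atoms of the input, and $O^*$ hides factors polynomial in the size of the
input.

Lonc and Truszczy\'nski \cite{LT06} settled the case $t=2$, where the maximum
number of models of each kind is $\Theta(3^{n/3})$. Their main results concern
$t=3$. By a branching argument with 21 cases they bounded the number of models
of each kind by $1.6701..^n$. They also computed all stable models in time
$O^*(1.6701..^n)$, and all minimal models or answer sets in time
$O^*(2.2782..^n)$. Their lower bound is $\Omega(10^{n/5})=\Omega(1.5848..^n)$.
It is obtained by splitting the atoms into groups of five and taking all
positive 3-clauses within each group.

When all clauses are positive, minimal models are the minimal transversals of a
hypergraph. In that setting the example above goes back to Tomescu \cite{To81},
and upper bounds close to $1.67^n$ appear in \cite{LT08,CCGK16}. The best
earlier upper bound that we know of comes from the monotone local search of
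Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS19} (see \cite{Ga26} for a
recent refinement of that framework). It gives the base $2-1/t$, which is $5/3$
for $t=3$, and it applies to arbitrary $t$-CNF theories. Recently, Gurumukhani
et al.\ \cite{GKPRST26} bounded the number of models of \emph{minimum
cardinality} of a 3-CNF theory by $2^j(3/2)^{(n-j)/2}$, where $j$ is that
cardinality. Their bound is tight for $j=n/2$. For $j=3n/5$, the cardinality in
the example above, it is about $1.644^n$.

Here we lower the base for $t=3$ to $1.5932$. This removes about nine tenths of
the gap between $5/3$ and $10^{1/5}$. We order the atoms at random and
repeatedly satisfy a violated clause by making its last positive atom true. With
a suitable choice of clauses, each minimal model is produced with probability at
least $1.5932^{-n}$. Counting through disjoint events on a random ordering is a
classical idea. It underlies the permutation proof of Bollob\'as's set-pair
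inequality \cite{Bo65} and the satisfiability coding lemma of Paturi, Pudl\'ak
and Zane \cite{PPZ99}. The new step is a reduction, valid in the presence of
negative literals, of the success probability to an integral attached to a
multigraph. We estimate that integral with a correlation inequality of Ruozzi
\cite{Ru12}.

For general $t$, the lower bound in \cite{LT06} has the base
$\binom{2t-1}{t}^{1/(2t-1)}=2-\Theta((\log t)/t)$. The circuits for Majority
found by Lecomte and Ramakrishnan \cite{LR26} give $t$-CNF theories with base
$2-O(1/t)$ (see the introduction of \cite{GKPRST26}). Those theories rely on
negative literals. By a different method we reach the base $2-O(1/t)$ with
positive clauses only, and hence also with normal programs.

Section~\ref{res} states the results. Section~\ref{prelim} describes the
sampling algorithm. In Section~\ref{three} we derive the results for $t=3$ from
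a main lemma, which we prove in Section~\ref{proof}. Sections~\ref{general}
and~\ref{lbs} give the upper and lower bounds for arbitrary $t$, and
Section~\ref{disc} discusses what remains open.

\section{Main results}
\label{res}

Our principal result is the following bound.

\begin{theorem}
\label{count}
A 3-CNF theory with $n$ atoms has at most $1.5932^n$ minimal models. The same
bound holds for stable models of normal 3-programs and for answer sets of
disjunctive 3-programs.
\end{theorem}

In particular, a hypergraph with $n$ vertices and edges of size at most three
has at most $1.5932^n$ minimal transversals.

The proof is algorithmic. Unlike the algorithms in \cite{LT06}, ours are
randomized. We say that a randomized algorithm \emph{computes} a family of sets
if its output is exactly that family with probability at least $1-2^{-n}$.

\begin{theorem}
\label{stable}
A randomized algorithm computes all stable models of a normal 3-program in time
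$O^*(1.5932^n)$.
\end{theorem}

For the other two semantics every candidate must pass a minimality test, and
this raises the running time.

\begin{theorem}
\label{minimal}
A randomized algorithm computes all minimal models of a 3-CNF theory, or all
answer sets of a disjunctive 3-program, in time $O^*(1.901^n)$. If 3-SAT has a
bounded-error algorithm running in time $O^*(\gamma^n)$, where $\gamma\ge1$,
then both tasks can also be done in time $O^*((1.5932\,\gamma)^n)$.
\end{theorem}

Finally, we consider arbitrary $t$. Let $f_t(n)$ be the largest number of
minimal models of a $t$-CNF theory with at most $n$ atoms. Taking disjoint
unions shows that $f_t(n+n')\ge f_t(n)f_t(n')$. Hence
$\lambda_t=\lim_n f_t(n)^{1/n}$ exists and equals $\sup_n f_t(n)^{1/n}$. We
define $\lambda_t^{\rm stb}$ and $\lambda_t^{\rm ans}$ in the same way, for
stable models of normal $t$-programs and answer sets of disjunctive
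$t$-programs.

\begin{theorem}
\label{order}
For every $t\ge2$,
\[
2-\frac{56}{t}\ \le\ \lambda_t^{\rm stb}\ \le\ \lambda_t^{\rm ans}\ \le\
\lambda_t\ \le\ 2-\frac1t .
\]
The lower bound also holds for minimal models of positive $t$-CNF theories.
\end{theorem}

The last inequality is essentially due to \cite{FGLS19}. Our contribution is the
first one. It shows that monotone local search has the right order of savings
under all three semantics, and that for large $t$ none of the three lower-bound
constructions in \cite{LT06} is optimal.

\section{Technical preliminaries and a sampling algorithm}
\label{prelim}

For a program $P$, let $T(P)$ be the theory in which each rule
\[
c_1\vee\dots\vee c_p\leftarrow a_1,\dots,a_r,\n(b_1),\dots,\n(b_s)
\]
is read as the clause with positive literals $c_i,b_i$ and negative literals
$\neg a_i$. We use three standard facts \cite{GL88,GL91,LT06}.
\begin{enumerate}
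\item A set $M$ is an answer set of $P$ exactly when it is a minimal model of
$T(P^M)$, where $P^M$ is the reduct of $P$. If $P$ is a $t$-program, then $T(P)$
and $T(P^M)$ are $t$-CNF theories.
\item Every answer set of $P$ is a minimal model of $T(P)$.
\item The stable models of a normal program are its answer sets, and they can be
recognized in polynomial time.
\end{enumerate}

Let $T$ be a 3-CNF theory with set of atoms $V$, and fix an order of its
clauses. We may assume that $T$ does not contain the empty clause. For a clause
$C$, let $C^+$ and $C^-$ be the sets of atoms that occur in $C$ positively and
negatively. The clause is \emph{positive} if $C^-=\emptyset$, and then we
identify it with $C^+$. A set $S$ \emph{violates} $C$ if $C^-\subseteq S$ and
$C^+\cap S=\emptyset$.

The algorithm $\build(T,\tau)$ takes an assignment of \emph{times}
$\tau\colon V\to[0,\infty)$. It starts with $S=\emptyset$ and has two phases.
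Ties between times are broken by a fixed order of $V$.

\begin{description}
\item[Phase 1.] Scan the atoms in order of increasing time. Add the current atom
$v$ to $S$ if there is a positive clause $C$ such that $v\in C$,
$C\cap S=\emptyset$, and $\tau(u)<\tau(v)$ for all $u\in C\setminus\{v\}$.
\item[Phase 2.] While $S$ is not a model of $T$, let $C$ be the first clause
that $S$ violates. If $C^+=\emptyset$, stop without output. Otherwise add to $S$
the atom of $C^+$ with the largest time. When $S$ is a model, return it.
\end{description}

The algorithm runs in polynomial time. We first describe the outcome of Phase~1.
Let $R\subseteq V$ meet every positive clause. For $v\in R$ put
\begin{equation}
\label{theta}
\theta_v(\tau)=\min_{C}\ \max_{u\in C\setminus\{v\}}\tau(u),
\end{equation}
where $C$ ranges over the positive clauses with $C\cap R=\{v\}$. Here
$\max\emptyset=0$ and $\min\emptyset=\infty$. Note that $\theta_v(\tau)$ depends
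only on the times of atoms outside $R$.

\begin{lemma}
\label{phase1}
Let $R$ meet every positive clause, and let $\tau$ be positive on $R$. Phase~1
ends with $S=R$ if and only if $\tau(v)>\theta_v(\tau)$ for every $v\in R$.
\end{lemma}

\begin{proof}
Suppose that Phase~1 ends with $R$, and that $v$ is added because of $C$. The
other atoms of $C$ have already been scanned and were not added. Thus
$C\cap R=\{v\}$ and $\tau(v)>\theta_v(\tau)$.

Conversely, assume the inequalities. We show by induction that $S$ always
consists of the atoms of $R$ scanned so far. If the current atom $v$ is in $R$,
a clause attaining the minimum in (\ref{theta}) causes it to be added. If
$v\notin R$, a clause causing it to be added would be disjoint from $R$, and
there is no such clause.
\end{proof}

Next we note that a minimal model is found whenever its false atoms come first.

\begin{lemma}
\label{ideal}
Let $M$ be a minimal model of $T$. Suppose that the atoms of $M$ have distinct
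times, all larger than the times of the atoms outside $M$. Then Phase~1 ends
with a subset of $M$ that meets every positive clause, and $\build(T,\tau)$
returns $M$.
\end{lemma}

\begin{proof}
Every positive clause meets $M$. So it has a unique latest atom, and that atom
is in $M$. Hence Phase~1 adds only atoms of $M$. If a positive clause is still
disjoint from $S$ when its latest atom is scanned, that atom is added.

In Phase~2, let $S\subseteq M$ violate $C$. Then $C^-\subseteq M$, and so $C^+$
meets $M$. Thus the atom added is in $M$. The algorithm therefore returns a
model contained in $M$, which must be $M$.
\end{proof}

In a \emph{random run} of $\build$, the times are independent exponential random
variables with mean~1. Only their relative order affects the run. So a random
run can be implemented with a uniformly random permutation of $V$.

\section{3-CNF theories and 3-programs}
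\label{three}

All our results for $t=3$ rest on the following lemma, which we prove in the
next section.

\begin{lemma}
\label{main}
Let $(a,b)$ be either $(1.5932,\,1.5932)$ or $(1.866,\,1.4531)$. If $M$ is a
minimal model of a 3-CNF theory $T$ with $n$ atoms, then a random run of
$\build$ on $T$ returns $M$ with probability at least $a^{-(n-|M|)}\,b^{-|M|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{count}]
A run returns at most one set. By Lemma~\ref{main}, each minimal model is
returned with probability at least $1.5932^{-n}$. So there are at most
$1.5932^n$ of them. For a program $P$, apply this to $T(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Make $\lceil 3n\cdot1.5932^n\rceil$ independent random runs on $T(P)$. Keep the
outputs that are stable models of $P$, and remove duplicates. A given stable
model is missed with probability at most $e^{-3n}$. So the probability that any
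is missed is at most $2^ne^{-3n}\le2^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
A model $M$ of $T$ is minimal if and only if, for every $v\in M$, the theory
becomes unsatisfiable when $v$ and all atoms outside $M$ are set to false. These
are $|M|$ instances of 3-SAT, each with fewer than $|M|$ atoms. So minimality
can be tested in time $O^*(\gamma^{|M|})$. For a program $P$ we sample from
$T(P)$ and apply the test to $T(P^M)$.

Fix a pair $(a,b)$ from Lemma~\ref{main}. For each $j=0,\dots,n$, make
$\lceil 3n\,a^{n-j}b^j\rceil$ random runs, and test only those outputs that have
exactly $j$ atoms. As before, the probability that some required set is never
tested is at most $2^{-n-1}$. Repeating each 3-SAT call $O(n)$ times makes the
probability that any test errs at most $2^{-n-1}$. The total time is
\[
O^*\Big(\sum_{j=0}^n a^{n-j}(b\gamma)^j\Big)=O^*\big(\max\{a,b\gamma\}^n\big).
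\]
The first pair gives $O^*((1.5932\,\gamma)^n)$. For the second pair we use
Hertli's theorem \cite{He14} that 3-SAT has a bounded-error algorithm with
$\gamma=1.308$. Since $1.4531\cdot1.308<1.901$, the time is $O^*(1.901^n)$.
\end{proof}

\section{Proof of Lemma~\ref{main}}
\label{proof}

For a multigraph $G=(U,E)$ without loops, define
\[
p(G)=\int_{[0,1]^U}\ \prod_{uw\in E}\min(x_u,x_w)\,dx ,
\]
where the product counts edges with multiplicity. We first bound the success
probability in terms of $p$, and then estimate $p$.

\subsection{Reduction to multigraphs}

The reduction is simple when all clauses are positive. Then each $v\in M$ is the
only true atom of some clause, and the other two atoms of that clause form an
edge. The run succeeds if every $v$ comes after both ends of its edge.

In general, the clause responsible for $v$ depends on the times, and it may
contain other atoms of $M$. We handle this by starting from a run in which all
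false atoms have time~$0$. We then delay the true atoms in a way that preserves
every decision of that run.

\begin{lemma}
\label{reduce}
Let $M$ be a minimal model of a 3-CNF theory $T$, let $Z=V\setminus M$, and
assume $|Z|\ge2$. A random run returns $M$ with probability at least
$\min_G p(G)$, where $G$ ranges over the loopless multigraphs with vertex set
$Z$ and $|M|$ edges.
\end{lemma}

\begin{proof}
The \emph{trace} of a run is $\omega=(R;v_1,\dots,v_k)$, where $R$ is the
outcome of Phase~1 and $v_1,\dots,v_k$ are the atoms added in Phase~2, in order.
In the \emph{reference run}, the atoms of $Z$ have time $0$, and the atoms of
$M$ have independent exponential times with mean~1. By Lemma~\ref{ideal}, it
returns $M$ with probability~1.

Fix a trace $\omega$ that the reference run has with positive probability. Put
$N=\{v_1,\dots,v_k\}$, so that $R$, $N$ and $Z$ partition $V$. The set $R$ meets
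every positive clause. The functions $\theta_v$ below refer to this $R$, and
they are finite by Lemma~\ref{phase1}.

The trace determines the clause $C_i$ used in step $i$ of Phase~2. This clause
is not positive, so $|C_i^+|\le2$. Thus $C_i^+=\{v_i\}$ or $C_i^+=\{v_i,u_i\}$.
In the second case $u_i$ is not yet in $S$ at step $i$. Hence either $u_i\in Z$,
or $u_i=v_j$ for some $j>i$. Apart from an event of probability~0, the reference
run or a random run with times $\tau$ has trace $\omega$ exactly when
\begin{equation}
\label{tracecond}
\tau(v)>\theta_v(\tau)\ \text{ for all } v\in R,
\qquad
\tau(v_i)>\tau(u_i)\ \text{ whenever $u_i$ exists.}
\end{equation}
The functions $\theta_v$ and the second group of conditions involve only the
times of atoms in $N\cup Z$.

\medskip\noindent
\textbf{Step 1: the reference run.}
We extend each $\sigma\in(0,\infty)^N$ by $\sigma=0$ on $Z$. Let $\Omega_\omega$
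be the set of those $\sigma$ for which $\sigma(v_i)>\sigma(u_i)$ whenever $u_i$
exists. Let $\mu_\omega$ be the measure on $\Omega_\omega$ given by
\[
d\mu_\omega=\exp\Big(-\sum_{v\in N}\sigma(v)-\sum_{v\in R}\theta_v(\sigma)\Big)\,d\sigma .
\]
Integrating out the times of $R$ in (\ref{tracecond}) shows that
$\mu_\omega(\Omega_\omega)$ is the probability that the reference run has trace
$\omega$. Therefore
\begin{equation}
\label{mass}
\sum_\omega\mu_\omega(\Omega_\omega)=1 .
\end{equation}

\medskip\noindent
\textbf{Step 2: the multigraph.}
We give each atom $u\in N\cup Z$ an \emph{anchor} $z(u)\in Z$. For $u\in Z$ let
$z(u)=u$. For $i=k,k-1,\dots,1$, let $z(v_i)=z(u_i)$ if $u_i$ exists, and let
$z(v_i)$ be a fixed atom of $Z$ otherwise. This is well defined, because $u_i$
is in $Z$ or is some $v_j$ with $j>i$. The anchors depend only on $\omega$.

Given $\sigma\in\Omega_\omega$, we assign to each $v\in M$ a set
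$e_v\subseteq Z$ with at most two elements.
\begin{itemize}
\item If $v\in N$, then $e_v=\{z(v)\}$.
\item If $v\in R$, let $C_v$ be the first clause attaining the minimum in
$\theta_v(\sigma)$. Then $e_v=\{z(u)\colon u\in C_v\setminus\{v\}\}$.
\end{itemize}
Enlarge each $e_v$, by a fixed rule, to a two-element subset of $Z$. The
resulting pairs are the $|M|$ edges of a loopless multigraph
$G_{\omega,\sigma}$ on $Z$.

\medskip\noindent
\textbf{Step 3: the random run.}
Condition on the times $\zeta$ of the atoms of $Z$. We keep only those times on
$N$ that have the form
\[
\tau(u)=\sigma(u)+\zeta(z(u)),\qquad \sigma\in\Omega_\omega .
\]
This formula also holds for $u\in Z$. For fixed $\omega$ and $\zeta$, the map
from $\sigma$ to $\tau$ is a translation, so it preserves Lebesgue measure.
Since $v_i$ and $u_i$ have the same anchor, $\tau$ satisfies the second group of
conditions in (\ref{tracecond}). Moreover,
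\[
\tau(v)\le\sigma(v)+\max_{z\in e_v}\zeta(z)\quad(v\in N),
\qquad
\theta_v(\tau)\le\theta_v(\sigma)+\max_{z\in e_v}\zeta(z)\quad(v\in R).
\]
The second inequality follows by using the clause $C_v$ in (\ref{theta}).
Integrating out the times of $R$, we obtain
\begin{align*}
\Pr[\text{trace }\omega\mid\zeta]
&\ge\int_{\Omega_\omega}
\exp\Big(-\sum_{v\in N}\tau(v)-\sum_{v\in R}\theta_v(\tau)\Big)\,d\sigma\\
&\ge\int_{\Omega_\omega}\ \prod_{v\in M}\ \min_{z\in e_v}e^{-\zeta(z)}\,d\mu_\omega(\sigma).
\end{align*}
Neither $\mu_\omega$ nor the edges $e_v$ depend on $\zeta$. The numbers
$e^{-\zeta(z)}$ are independent and uniform on $[0,1]$. Averaging over $\zeta$
thus gives
\[
\Pr[\text{trace }\omega]\ \ge\ \int_{\Omega_\omega}p(G_{\omega,\sigma})\,d\mu_\omega(\sigma)
\ \ge\ \mu_\omega(\Omega_\omega)\,\min_Gp(G).
\]
Every run with one of these traces returns $M$. Summing over $\omega$ and using
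(\ref{mass}) completes the proof.
\end{proof}

\subsection{Estimating the integral}

Let $[q]=\{1,\dots,q\}$. A function $W\colon[q]^2\to(0,\infty)$ is
\emph{log-supermodular} if $W(x)W(y)\le W(x\wedge y)W(x\vee y)$ for all
$x,y\in[q]^2$, where $\wedge$ and $\vee$ are the coordinatewise minimum and
maximum. We write $\Ent$ for entropy, and $\MI$ for the mutual information
between the two coordinates of a distribution on pairs. Both use natural
logarithms. We need the following lower bound by the Bethe approximation.

\begin{proposition}[Ruozzi \cite{Ru12,Ru13}]
\label{bethe}
Let $(U,F)$ be a finite simple graph with a log-supermodular function $W_e$ on
$[q]^2$ for each edge $e$. Let $\beta_u$, $u\in U$, be distributions on $[q]$.
For each $e=uw\in F$, let $\beta_e$ be a distribution on $[q]^2$ with marginals
$\beta_u$ and $\beta_w$. Then
\[
\ln\sum_{x\in[q]^U}\ \prod_{e=uw\in F}W_e(x_u,x_w)\ \ge\
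\sum_{u\in U}\Ent(\beta_u)+\sum_{e\in F}\big(\E_{\beta_e}\ln W_e-\MI(\beta_e)\big).
\]
\end{proposition}

Ruozzi shows, for Boolean variables and nonnegative log-supermodular factors,
that the partition function of a $k$-fold cover is at most the $k$th power of
the original one \cite[Theorem~4.1]{Ru12}. The inequality then follows from
Vontobel's description of the Bethe partition function as an average over covers
\cite{Vo13}. As remarked in \cite[Section~1]{Ru13}, this includes variables with
values in a chain. One encodes $i\in[q]$ as the string $1^i0^{q-i}$ and gives
all other strings weight zero. The encoding preserves log-supermodularity,
covers and partition functions.

For a real number $d>2$, put
\[
J=\int_0^1\frac{dw}{\sqrt{1-w^d}}=\frac{\sqrt\pi\;\Gamma(1+1/d)}{\Gamma(1/2+1/d)},
\qquad
D=\psi\Big(\frac32+\frac1d\Big)-\psi\Big(1+\frac1d\Big),
\]
where $\psi=\Gamma'/\Gamma$, and
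\[
A_d=\ln\frac{d+2}{2}-D,\qquad B_d=\ln\frac{d\,J^2}{d+2}+\frac{2D}{d}.
\]

\begin{lemma}
\label{integral}
For every real $d>2$ and every loopless multigraph $G=(U,E)$,
\[
p(G)\ge\exp\big(-A_d|U|-B_d|E|\big).
\]
\end{lemma}

\begin{proof}
Define an increasing bijection $g$ of $[0,1]$ by
$x=J^{-1}\int_0^{g(x)}(1-w^d)^{-1/2}\,dw$. Then $g'=J\sqrt{1-g^d}$ and
$g''=-\frac d2J^2g^{d-1}$. Since $g(0)=0$ and $g'(1)=0$, integration by parts
gives
\begin{equation}
\label{green}
\frac{d\,J^2}{2}\int_0^1\min(x,y)\,g(y)^{d-1}\,dy
=-\int_0^1\min(x,y)\,g''(y)\,dy=g(x).
\end{equation}

If $x$ is uniform on $[0,1]$, then $g(x)^d$ has the beta distribution with
parameters $(1/d,1/2)$, whose mean is $2/(d+2)$. Hence
\[
\nu(x)=\frac{d+2}{2}\,g(x)^d
\]
is a probability density. Under $\nu$, the variable $g(x)^d$ has the beta
distribution with parameters $(1+1/d,1/2)$, so the mean of its logarithm is
$-D$. By (\ref{green}), the function
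\[
\rho(x,y)=\frac{d(d+2)J^2}{4}\,\min(x,y)\,g(x)^{d-1}g(y)^{d-1}
\]
is a probability density on $[0,1]^2$ with both marginals equal to $\nu$. Let
$(X,Y)$ have density $\rho$. Then
\begin{equation}
\label{AB}
\E\ln\nu(X)=A_d,\qquad
\MI(\rho)-\E\ln\min(X,Y)=\E\ln\frac{d\,J^2}{(d+2)\,g(X)g(Y)}=B_d .
\end{equation}

We now discretize. Let $(U,F)$ be the simple graph underlying $G$, and let
$m_e\ge1$ be the multiplicity of $e\in F$. Put $W_e(i,j)=(\min(i,j)/q)^{m_e}$.
To see that $W_e$ is log-supermodular, let $i\le i'$ and $j\ge j'$. The smaller
of $\min(i,j)$ and $\min(i',j')$ equals $\min(i,j')$, and the larger is at most
$\min(i',j)$.

Let each $\beta_e$ be the distribution of $(\lceil qX\rceil,\lceil qY\rceil)$,
and each $\beta_u$ that of $\lceil qX\rceil$. Rounding cannot increase relative
entropy or mutual information. So
\[
\Ent(\beta_u)-\ln q\ge-\E\ln\nu(X),\qquad
\MI(\beta_e)\le\MI(\rho)\le m_e\MI(\rho).
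\]
Since we round up, $\E_{\beta_e}\ln W_e\ge m_e\,\E\ln\min(X,Y)$.
Proposition~\ref{bethe} and (\ref{AB}) now give
\[
\ln\Big(q^{-|U|}\sum_{x\in[q]^U}\ \prod_{uw\in E}\frac{\min(x_u,x_w)}{q}\Big)
\ \ge\ -A_d|U|-B_d|E| .
\]
The expression inside the logarithm is a Riemann sum for $p(G)$. Letting
$q\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Evaluating the constants at $1/d=0.34$ and at $1/d=0.25$ gives the following
values.
\[
\begin{array}{c|cccc}
d & \ln J & D & A_d & B_d\\ \hline
50/17 & 0.34306.. & 0.43881.. & 0.46564.. & 0.46572..\\
4 & 0.27081.. & 0.47492.. & 0.62368.. & 0.37362..
\end{array}
\]
We have $\ln1.5932=0.46574..$, $\ln1.866=0.6237..$ and $\ln1.4531=0.37369..$\,.
So for each of the two pairs $(a,b)$ there is $d$ with $A_d\le\ln a$ and
$B_d\le\ln b$. If at least two atoms lie outside $M$, the assertion follows from
Lemmas~\ref{reduce} and~\ref{integral}.

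If at most one atom lies outside $M$, the hypothesis of Lemma~\ref{ideal} holds
with probability at least $1/n$. This suffices, because $n\le e^{n/e}$ and
$a,b>e^{1/e}=1.4446..$\,.
\end{proof}

\section{The case of arbitrary $t$}
\label{general}

The inequalities $\lambda_t^{\rm stb}\le\lambda_t^{\rm ans}\le\lambda_t$ in
Theorem~\ref{order} follow from the facts listed in Section~\ref{prelim}. For
completeness we include the monotone local search argument of \cite{FGLS19}, in
the form needed for minimal models.

\begin{proposition}
\label{mls}
A $t$-CNF theory with $n$ atoms has at most $(2-1/t)^n$ minimal models.
\end{proposition}

\begin{proof}
Put each atom into $S$ independently with probability $\alpha=(t-1)/(2t-1)$.
Then, while $S$ violates some clause $C$, add to $S$ a uniformly random atom of
$C^+$, stopping if there is none. Let $M$ be a minimal model. If
$S\subsetneq M$, then $S$ violates a clause, and the next atom belongs to $M$
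with probability at least $1/t$. Summing over the initial sets $S\subseteq M$,
we see that the process ends with $M$ with probability at least
\[
(1-\alpha)^{n-|M|}\Big(\alpha+\frac{1-\alpha}{t}\Big)^{|M|}=\Big(2-\frac1t\Big)^{-n}.
\qedhere
\]
\end{proof}

\section{Lower bounds}
\label{lbs}

A hypergraph has \emph{rank} at most $r$ if each of its edges has at most $r$
vertices. A set of vertices is \emph{independent} if it contains no edge. Let
$H$ have rank at most $t$, let $I$ be a maximal independent set of $H$, and let
$M$ be the complement of $I$. Then $M$ is a minimal model of the positive theory
whose clauses are the edges of $H$. It is also a stable model of the normal
$t$-program that has the rule
\[
v\leftarrow\n(u_1),\dots,\n(u_s)
\]
for each edge $\{v,u_1,\dots,u_s\}$ and each choice of $v$ in that edge. Indeed,
the reduct consists of the facts $v$ for which some edge containing $v$ lies in
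$I\cup\{v\}$, and these are exactly the elements of $M$. So it suffices to
construct hypergraphs with many maximal independent sets.

For even $N$, let $\delta(N,r)$ be the largest fraction of the $(N/2)$-element
sets that can be maximal independent in a hypergraph with $N$ vertices and rank
at most $r$. Taking all $(N/2+1)$-element sets as edges gives
$\delta(N,N/2+1)=1$.

A disjoint union of two such hypergraphs loses a factor of order $\sqrt N$,
because few sets are split evenly between the two parts. We reduce this loss by
superimposing many different splits. Random short \emph{witness} sets are
attached to the edges, so that a split has almost no effect on sets that it
divides very unevenly.

\begin{lemma}
\label{double}
If $N$ is even and $s$ is an integer with $1\le s\le N/2$, then
\[
\delta(2N,\,r+2s)\ \ge\ \frac{s}{16N}\,\delta(N,r)^2 .
\]
\end{lemma}

\begin{proof}
Let $H_0$ attain $\delta=\delta(N,r)$, and let $V$ be a set of $2N$ vertices. A
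random \emph{gadget} is built as follows.
\begin{enumerate}
\item Split $V$ uniformly at random into sets $V_1,V_2$ of size $N$.
\item For $i=1,2$, place a copy $H_i$ of $H_0$ on $V_i$, using independent
uniformly random bijections.
\item For $i=1,2$, form a family $\mathcal W_i$ by including each $s$-element
subset of $V_i$ independently with probability $1/\binom{N/2}{s}$.
\end{enumerate}
The edges of the gadget are the sets $e\cup w_1\cup w_2$, where $e$ is an edge
of $H_1$ or $H_2$ and $w_i\in\mathcal W_i$. They have at most $r+2s$ vertices.

Fix $I\subseteq V$ with $|I|=N$. Call the gadget \emph{active} if $I$ contains a
member of $\mathcal W_1$ and a member of $\mathcal W_2$. Call it \emph{good} if
it is active and, for $i=1,2$, the set $I\cap V_i$ has $N/2$ elements and is
maximal independent in $H_i$. Let
\[
p_j=\Pr\big[\,|I\cap V_1|=N/2+j\,\big]=\binom{N}{N/2+j}^2\Big/\binom{2N}{N},
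\]
so that $p_j\le p_0$. Given an even split, $I$ contains a member of
$\mathcal W_i$ with probability at least $1-1/e$. Hence
\[
\Pr[\text{good}]\ge p_0\,\delta^2(1-1/e)^2 .
\]
If $|I\cap V_1|=N/2+j$, then one side contains only $N/2-|j|$ elements of $I$.
The expected number of witnesses on that side that lie in $I$ is
\[
\binom{N/2-|j|}{s}\Big/\binom{N/2}{s}\le\Big(1-\frac{2|j|}{N}\Big)^s\le e^{-2|j|s/N}.
\]
Therefore
\[
\Pr[\text{active}]\le p_0\sum_{j\in\mathbb Z}e^{-2|j|s/N}
\le p_0\Big(1+\frac Ns\Big)\le\eta,
\qquad\text{where }\ \eta=\frac{3Np_0}{2s}.
\]

Let $H$ be the union of $K=\lceil1/(2\eta)\rceil$ independent gadgets. The
number $K$ does not depend on $I$. The probability that one gadget is good and
all the others are inactive is at least
\[
K\Pr[\text{good}]\,\big(1-(K-1)\eta\big)\ \ge\ \frac{\Pr[\text{good}]}{4\eta}
\ \ge\ \frac{(1-1/e)^2}{6}\cdot\frac{s\,\delta^2}{N}\ \ge\ \frac{s\,\delta^2}{16N}.
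\]

In this event $I$ is maximal independent in $H$. It contains no edge of an
inactive gadget, for lack of witnesses. It contains no edge of the good gadget,
because it contains no edge of $H_1$ or $H_2$. Now let $v\notin I$, and let
$V_i$ be the side of the good gadget that contains $v$. Then $I\cup\{v\}$
contains an edge $e$ of $H_i$ and witnesses $w_1,w_2$. So it contains the edge
$e\cup w_1\cup w_2$.

Averaging over $I$ shows that some outcome of $H$ has the required fraction of
maximal independent sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
In view of Section~\ref{general}, only the lower bound remains. It is trivial
for $t<5$. For $t\ge5$, let $N_0=2^k$ be the largest power of two that is at
most $2t/5$. Then $k\ge1$ and $N_0>t/5$. Put $r_0=N_0/2+1$, and for $0\le i<k$
put
\[
s_i=N_0/2^{i+1},\qquad N_{i+1}=2N_i,\qquad r_{i+1}=r_i+2s_i .
\]
Then $N_k=N_0^2$ and $r_k=N_0/2+1+2(N_0-1)\le t$.

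Let $\varepsilon_i=-\log_2\delta(N_i,r_i)/N_i$, so that $\varepsilon_0=0$. Since
$s_i/(16N_i)=2^{-2i-5}$, Lemma~\ref{double} gives
$\varepsilon_{i+1}\le\varepsilon_i+(2i+5)/(2^{i+1}N_0)$. Thus
\[
\varepsilon_k\le\frac1{N_0}\sum_{i\ge0}\frac{2i+5}{2^{i+1}}=\frac7{N_0}.
\]
Also $\binom{N_k}{N_k/2}\ge2^{N_k}/N_k\ge2^{N_k-N_0}$, because $N_0^2\le2^{N_0}$
when $N_0$ is a power of two. So there is a hypergraph of rank at most $t$ on
$N_k$ vertices with at least
\[
2^{N_k-8N_0}=2^{(1-8/N_0)N_k}\ge2^{(1-40/t)N_k}
\]
maximal independent sets. Disjoint copies of the corresponding normal program,
or positive theory, give a growth rate of at least $2^{1-40/t}\ge2-56/t$.
\end{proof}

\section{Discussion}
\label{disc}

For $t=3$ the growth rates under all three semantics now lie between
$10^{1/5}=1.5848..$ and $1.5932$. The natural conjecture is that they equal
$10^{1/5}$. We have not proved this, even for positive theories.

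The algorithm $\build$ loses nothing on the conjectured extremal example. There,
each group of five atoms corresponds to two vertices joined by three parallel
edges, and for this multigraph $p=1/10$. However, the complete graph $K_4$ has
four vertices and six edges, and
\[
p(K_4)=\frac{4!}{4\cdot7\cdot9\cdot10}=\frac1{105}.
\]
So no inequality $p(G)\ge c^{-|U|-|E|}$ holds for all multigraphs with
$c<105^{1/10}=1.5926..$\,. Our constant is therefore within $0.0006$ of the best
that Lemma~\ref{reduce} can give. Further progress needs either another sampling
algorithm or a proof that such multigraphs cannot occur for most minimal models
of a single theory.

Two algorithmic questions remain. One is whether Theorems~\ref{stable}
and~\ref{minimal} hold for deterministic algorithms. The other concerns the gap
between their running times, which is caused only by the minimality test. A
recent preprint \cite{OAI26} claims a subexponential algorithm for 3-SAT. None
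of our results depends on it. If it is correct, Theorem~\ref{minimal} gives time
$O^*((1.5932+\epsilon)^n)$, for every $\epsilon>0$, for minimal models and
answer sets as well.

For large $t$, Theorem~\ref{order} determines $2-\lambda_t$ and
$2-\lambda_t^{\rm stb}$ up to a constant factor. We have not tried to optimize
the constant $56$. It is open whether $t(2-\lambda_t)$ converges, and whether
$\lambda_t^{\rm stb}=\lambda_t$ for every $t$.

\end{document}
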